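\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the volume estimate for shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the volume estimate of Cheng and Zhou for the sublevel sets
of a potential function by integrating the divergence of one explicit
vector field. No monotone quantity, coarea formula or iteration is
needed. We recover the sharp growth rates of self-shrinkers and of
gradient shrinking Ricci solitons. A similar vector field shows that a
complete self-shrinker of finite weighted volume is proper.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of a theorem of Cheng and Zhou
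\cite{ChZ}, which bounds the volume growth of a Riemannian manifold
by means of a potential function alone.

Manifolds are connected and without boundary. For a smooth function
$f\ge 0$ on $(M,g)$, write
$\Delta_f u=\Delta u-\langle\nabla f,\nabla u\rangle$ and
\[
D_r=\{2\sqrt f<r\},\qquad V(r)=\Vol(D_r),\qquad
V_f(M)=\int_M e^{-f}dv .
\]
The following is \cite[Theorem 1.1]{ChZ}, with an explicit constant.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Suppose that a complete noncompact Riemannian manifold $(M,g)$ carries
a proper smooth function $f$ such that, for a constant $k$,
\begin{equation}\label{hyp}
|\nabla f|^2\le f\qquad\text{and}\qquad \Delta_f f+f\le k .
\end{equation}
Then $V_f(M)<\infty$, and $V(r)\le 3V_f(M)\,r^{2k}$ for all $r\ge1$.
\end{theorem}

We know of two earlier methods for such estimates of sublevel sets.
The first was used by Ding and Xin \cite{DX} for self-shrinkers and by
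Cheng and Zhou for Theorem \ref{intro-main}. One shows that
$t^{-k}\int_{D_r}e^{-f/t}dv$ is nonincreasing for $t\ge1$, which bounds
$r^{-2k}V(r)$ by a multiple of $\int_{D_r}e^{-f}dv$. A second argument,
an iteration in $r$, then bounds this integral. The extensions by
Cheng, Vieira and Zhou \cite{CVZ} and, recently, by Tavares and Zhou
\cite{TZ} follow the same two steps.

The second method is that of Cao and Zhou \cite{CaZ} for Ricci
solitons, which incorporates an observation of Munteanu. It was
refined by Zhang \cite{Zh} and carried over to self-shrinkers by Li and
Wei \cite{LW}. The coarea formula gives a differential equation
relating $V(r)$ to $\int_{D_r}(f-|\nabla f|^2)\,dv$. One integrates it
by parts in $r$ and absorbs an error term by a separate estimate.

Our proof replaces these steps by a single pointwise inequality for
the divergence of
\[
\Big(\frac{2s^k}{\max\{f,a\}^k}-1\Big)_+\nabla f .
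\]
Integrating it gives the growth rate $r^{2k}$ at once, and the
finiteness of $V_f(M)$ is then a consequence. The shape of this field
is borrowed from the classical proof of the monotonicity formula for
minimal submanifolds (see \cite[\S17]{Si}). There it bounds volume from
below. The point here is that, by \eqref{hyp}, the error term has the
opposite sign where $f$ is large, so the field bounds volume from above.

The whole proof is in Section \ref{S2}. For completeness we then
derive the other results of \cite{ChZ}: the growth rate of proper
self-shrinkers (Theorem \ref{shrinker}), the equivalence of properness,
polynomial volume growth and finite weighted volume
(Theorem \ref{equiv}), and the growth rate of gradient shrinking Ricci
solitons (Theorem \ref{soliton}). The deductions in Sections \ref{S3}
and \ref{S5} are those of \cite{ChZ}.

\section{The volume estimate}\label{S2}

We use two elementary facts. The divergence of a compactly supported
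Lipschitz vector field has integral zero. The gradient of a Lipschitz
function vanishes almost everywhere on any set where the function is
constant. Inequalities for divergences below hold almost everywhere.
Completeness and noncompactness play no role, so we omit them.

\begin{theorem}\label{main}
Let $f$ be a proper smooth function on a Riemannian manifold $(M,g)$
satisfying \eqref{hyp}. Then $V_f(M)<\infty$, and
$V(r)\le 3V_f(M)\,r^{2k}$ for all $r\ge1$.
\end{theorem}

\begin{proof}
By \eqref{hyp}, $f\ge0$ and
\begin{equation}\label{lap}
\Delta f\le k-(f-|\nabla f|^2)\le k .
\end{equation}
At a minimum of $f$ this gives $k\ge0$. We may assume $k>0$, since the
case $k=0$ follows by letting $k\downarrow0$. Put
$U(s)=\Vol\{f\le s\}<\infty$. We claim that
\begin{equation}\label{key}
U(s)\le 2(s/a)^k\,U(a)\qquad\text{for } s\ge a\ge 2k .
\end{equation}

The function
\[
\psi=\Big(\frac{2s^k}{\max\{f,a\}^k}-1\Big)_+
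\]
is Lipschitz with compact support, and $\psi\ge1$ on $\{f\le s\}$. On
$\{f\le a\}$ it is constant, so there
\[
\diver(\psi\nabla f)=\psi\Delta f\le 2k(s/a)^k-k .
\]
On $\{f>a,\ \psi>0\}$ put $\theta=|\nabla f|^2/f\in[0,1]$. There
$\nabla\psi=-k(\psi+1)\nabla f/f$, while \eqref{lap} and $f\ge2k$ give
$\Delta f\le k-2k(1-\theta)=k(2\theta-1)$. Hence
\[
\diver(\psi\nabla f)\le k(2\theta-1)\psi-k(\psi+1)\theta
=-k\big(\theta+(1-\theta)\psi\big).
\]
The right side is nonpositive, and it is at most $-k$ where $f\le s$.
Therefore
\[
0=\int_M\diver(\psi\nabla f)\,dv\le 2k(s/a)^k\,U(a)-k\,U(s),
\]
which is \eqref{key}. In particular $U(s)=O(s^k)$, and so
\[
V_f(M)\le\sum_{j=0}^\infty e^{-j}\,U(j+1)<\infty .
\]

It remains to compute the constant. Given $r\ge1$, take $s=r^2/4$ and
$a=\min\{s,2k\}$. The inequality in \eqref{key} is trivial when $a=s$,
so it holds for this pair. Since $U(a)\le e^aV_f(M)$,
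\[
V(r)\le U(s)\le 2e^a(4a)^{-k}\,V_f(M)\,r^{2k}.
\]
Either $k=a/2$, or $k>a/2$ and $4a=r^2\ge1$. In both cases, using
$y\le e^{y/e}$,
\[
e^a(4a)^{-k}\le\Big(\frac{e^2}{4a}\Big)^{a/2}\le e^{e/8}<\frac32 .
\qedhere
\]
\end{proof}

\begin{remark}
The statement in \cite{ChZ} asks for a constant depending only on
$V_f(M)$, as ours does. The proof given there yields the smaller
numerical factor $e^{1/4}$ in place of $3$. For Ricci solitons and
self-shrinkers, comparisons of the form \eqref{key} were obtained by the
coarea method in \cite[Section 3]{CaZ} and \cite[Lemma 2.2]{LW}.
\end{remark}

\begin{remark}
The same proof applies to a proper $C^2$ function $f\ge0$, a constant
$k\ge0$ and a $C^1$ vector field $Y$ satisfying
\[
\langle Y,\nabla f\rangle\ge0,\qquad \diver Y\le k,\qquad
\diver Y-\langle Y,\nabla f\rangle+f\le k .
\]
Use the field $\psi Y$ and put
$\theta=\min\{1,\langle Y,\nabla f\rangle/f\}$. On $\{f>a,\ \psi>0\}$
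we still have $\diver Y\le k-(1-\theta)f$ and
$\langle\nabla\psi,Y\rangle\le-k(\psi+1)\theta$, and nothing else
changes. After scaling $f$ and $Y$, this gives the finite weighted
volume and the growth exponent in \cite[Theorem 1.1]{CVZ} and
\cite[Theorem 1.1]{TZ}.
\end{remark}

\section{Application to self-shrinkers}\label{S3}

An immersion $x:\Sigma^n\to\mathbb R^{n+p}$, $p\ge1$, is a
\emph{self-shrinker} if its mean curvature vector $\mathbf H=\Delta x$
equals $-x^N/2$. Here $x^N$ and $x^T$ are the normal and tangential
parts of $x$. We write $B_r(0)\cap\Sigma$ for the subset $\{|x|<r\}$ of
$\Sigma$.

\begin{theorem}[{\cite[Theorem 3.1]{ChZ}}]\label{shrinker}
If $\Sigma^n$ is a properly immersed self-shrinker in
$\mathbb R^{n+p}$ and $0\le\beta\le\inf|\mathbf H|^2$, then there is a
constant $C$ with
\[
\Vol(B_r(0)\cap\Sigma)\le Cr^{n-2\beta}\qquad\text{for all } r\ge1 .
\]
\end{theorem}

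\begin{proof}
The function $f=|x|^2/4-\beta$ is proper on $\Sigma$, and
$\nabla f=x^T/2$. Thus
\[
f-|\nabla f|^2=|\mathbf H|^2-\beta\ge0,\qquad
\Delta f=\frac n2+\frac12\langle x,\mathbf H\rangle
=\frac n2-|\mathbf H|^2 .
\]
Adding these gives \eqref{hyp} with $k=n/2-\beta$. Since
$B_r(0)\cap\Sigma\subset D_r$, Theorem \ref{main} gives the result with
$C=3e^\beta\int_\Sigma e^{-|x|^2/4}dv<\infty$.
\end{proof}

\begin{remark}
As noted in \cite{ChZ}, the exponent is attained by the cylinders
$S^m(\sqrt{2m})\times\mathbb R^{n-m}$, on which $|\mathbf H|^2=m/2$.
The case $\beta=0$ is due to Ding and Xin \cite{DX}.
\end{remark}

\section{Properness, volume growth and weighted volume of
self-shrinkers}\label{S4}

As in \cite{ChZ}, properness is obtained from a lower bound for the
volume of small intrinsic balls. This bound is a form of the classical
monotonicity formula, and a field like that of Section \ref{S2} gives it
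directly.

\begin{theorem}[{\cite[Theorem 4.1]{ChZ}}]\label{equiv}
Let $\Sigma^n$ be a complete self-shrinker immersed in
$\mathbb R^{n+p}$. Each of the following conditions implies the others:
\begin{enumerate}
\item[(i)] the immersion is proper;
\item[(ii)] $\Vol(B_r(0)\cap\Sigma)\le Cr^n$ for some $C$ and all
$r\ge1$;
\item[(iii)] $\Vol(B_r(0)\cap\Sigma)\le Cr^d$ for some $C,d$ and all
$r\ge1$;
\item[(iv)] $\int_\Sigma e^{-|x|^2/4}dv<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{shrinker} gives (i)$\Rightarrow$(ii), the implication
(ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) follows by
summing over the sets $\{j\le|x|<j+1\}$. Assume (iv) and fix $R>0$. We
must show that $E=\{|x|\le R\}\subset\Sigma$ is compact.

Put $\Lambda=(R+1)/2$ and $b=1/(R+1)$. Let $q\in E$, let $\rho$ be the
intrinsic distance from $q$, and let $Y=(x-x(q))^T$. On $\{\rho\le b\}$
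we have $|x|\le R+1$, hence $|\mathbf H|\le\Lambda$, and
\[
|Y|\le|x-x(q)|\le\rho,\qquad
\diver Y=n+\langle\mathbf H,x-x(q)\rangle\ge n-\Lambda\rho .
\]
The function $h(t)=t^{-n}e^{\Lambda t}$ satisfies
$th'(t)=-(n-\Lambda t)h(t)<0$ on $(0,b]$. For $0<\varepsilon<b$, let
$\psi=h(\max\{\rho,\varepsilon\})-h(b)$ on $\{\rho<b\}$ and $\psi=0$
elsewhere. This function is nonnegative and Lipschitz, and its support
is compact because $\Sigma$ is complete. On $\{\rho\le\varepsilon\}$,
\[
\diver(\psi Y)\ge(n-\Lambda\varepsilon)h(\varepsilon)-nh(b),
\]
and on $\{\varepsilon<\rho<b\}$,
\[
\diver(\psi Y)\ge(n-\Lambda\rho)\big(h(\rho)-h(b)\big)+\rho h'(\rho)
\ge-nh(b).
\]
Integration over $\Sigma$ gives
\[
nh(b)\Vol\{\rho<b\}\ge
(n-\Lambda\varepsilon)h(\varepsilon)\Vol\{\rho\le\varepsilon\}.
\]
As $\varepsilon\to0$ the right side tends to $n\omega_n$, where
$\omega_n$ is the volume of the unit ball of $\mathbb R^n$. So every
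intrinsic ball of radius $b$ centered in $E$ has weighted volume at
least $e^{-(R+1)^2/4}\omega_n/h(b)$. By (iv), there is no infinite
disjoint family of such balls. Hence the closed set $E$ is bounded in
$\Sigma$, and it is compact by the Hopf--Rinow theorem.
\end{proof}

\section{Application to gradient shrinking Ricci solitons}\label{S5}

Let $(M^n,g,f)$ be a complete noncompact gradient shrinking Ricci
soliton, normalized by $\operatorname{Ric}+\nabla^2f=\frac12g$. Let $R$
now denote the scalar curvature, and fix $x_0\in M$. As in \cite{ChZ},
we use three known facts, none of which is a volume estimate.
\begin{enumerate}
\item[(a)] The function $R+|\nabla f|^2-f$ is constant (Hamilton
\cite{Ha}).
\item[(b)] $R\ge0$ (Chen \cite{Ch}).
\item[(c)] If the constant in (a) is zero, there is a constant $c_1$
such that $f(x)\ge\frac14(d(x_0,x)-c_1)^2$ whenever $d(x_0,x)$ is large
(Cao and Zhou \cite[Theorem 1.1]{CaZ}). In particular, $f$ is proper.
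\end{enumerate}

\begin{theorem}[{\cite{Zh}, \cite[Theorem 5.1]{ChZ}}]\label{soliton}
For such a soliton, with $\beta=\inf R$, there is a constant $C$ such
that the geodesic balls about $x_0$ satisfy
\[
\Vol(B_r(x_0))\le Cr^{n-2\beta}\qquad\text{for all } r\ge1 .
\]
\end{theorem}

\begin{proof}
By (a) and (b), we can add a constant to $f$ so that
$f-|\nabla f|^2=R-\beta\ge0$. The trace of the soliton equation is
$\Delta f=n/2-R$. Thus \eqref{hyp} holds with $k=n/2-\beta$, and $f$ is
proper by (c). The functions $2\sqrt{f+\varepsilon}$, $\varepsilon>0$,
are $1$-Lipschitz, and hence so is $2\sqrt f$. With
$c=1+2\sqrt{f(x_0)}$ we get $B_r(x_0)\subset D_{cr}$ for $r\ge1$. Now
apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CaZ} H.-D. Cao and D. Zhou, \emph{On complete gradient
shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010),
175--185.

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
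J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{CVZ} X. Cheng, M. Vieira and D. Zhou, \emph{Volume growth of
complete submanifolds in gradient Ricci solitons with bounded weighted
mean curvature}, Int. Math. Res. Not. (2021); arXiv:1909.05724.

\bibitem{ChZ} X. Cheng and D. Zhou, \emph{Volume estimate about
shrinkers}, Proc. Amer. Math. Soc. \textbf{141} (2013), 687--696;
arXiv:1106.4950.

\bibitem{DX} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and
compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013),
443--456; arXiv:1101.1411.

\bibitem{Ha} R. S. Hamilton, \emph{The formation of singularities in
the Ricci flow}, Surveys in Differential Geometry, Vol. II, Int. Press,
Cambridge, MA, 1995, 7--136.

\bibitem{LW} H. Li and Y. Wei, \emph{Lower volume growth estimates for
self-shrinkers of mean curvature flow}, Proc. Amer. Math. Soc.
\textbf{142} (2014), 3237--3248; arXiv:1112.0828.

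\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory},
Proc. Centre Math. Anal. Austral. Nat. Univ., vol. 3, Canberra, 1983.

\bibitem{TZ} J. Tavares and D. Zhou, \emph{Volume growth of
self-shrinkers of the $Q_k$-flow in $\mathbb R^{n+1}$}, preprint (2026),
arXiv:2609.26559.

\bibitem{Zh} S. J. Zhang, \emph{On a sharp volume estimate for gradient
Ricci solitons with scalar curvature bounded below}, Acta Math. Sin.
(Engl. Ser.) \textbf{27} (2011), 871--882.

\end{thebibliography}

\end{document}
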